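# All covariant differential calculi on quantum Minkowski spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podleś proved that a quantum Minkowski space has a covariant differential calculus with basis $dx^i$ exactly when a certain tensor $\tilde F$ vanishes. We classify all covariant first order calculi, of every finite or infinite dimension, on all Podleś–Woronowicz quantum Minkowski spaces, with no condition on $\tilde F$. The same theorem covers $\kappa$-Minkowski space in every dimension $N\ge3$. Every quantum Minkowski space turns out to have exactly one five-dimensional covariant calculus. We use it to construct an invariant wave operator and formal plane waves in all cases.

## 1. Introduction

Let $M$ be a quantum homogeneous space of an inhomogeneous quantum group, in the sense of [PW1, P]. Its algebra $\mathcal C$ has generators $x^1,\dots,x^N$ and relations
$$(R-1)^{ij}{}_{kl}\,(x^kx^l-Z^{kl}{}_sx^s+T^{kl})=0. \tag{1}$$
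It carries a coaction $\Psi$ of the Hopf algebra $\mathcal B$ of the quantum group. The *quantum Minkowski spaces* are those belonging to the quantum Poincaré groups of [PW2]. They have $N=4$ and an invariant metric $g^{ij}$.

A *covariant bimodule* is a $\mathcal C$-bimodule $\Gamma$ with a left $\mathcal B$-coaction $\Psi$ such that $\Psi(a\omega b)=\Psi(a)\Psi(\omega)\Psi(b)$. A *covariant calculus* is a covariant bimodule with a colinear derivation $d:\mathcal C\to\Gamma$ such that $\Gamma=(d\mathcal C)\mathcal C$. Lemma 1 shows that $\Gamma$ is always a free right module $\Gamma_0\otimes\mathcal C$. Its *dimension* is $\dim\Gamma_0$.

### Previously known results

* Podleś [P, Theorem 1.1] proved that a covariant calculus with basis $dx^1,\dots,dx^N$ exists if and only if $\tilde F=0$, and is then unique. Three families of quantum Minkowski spaces fail this condition. For $\tilde F=0$ he constructed the exterior algebra and the Klein–Gordon and Dirac operators. He found formal solutions when, in addition, $Z=0$ or $R$ is the flip.
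* For $\kappa$-Minkowski space, Sitarz [S] showed that there is no four-dimensional covariant calculus and found a five-dimensional one. Gonera, Kosiński and Maślanka [GKM] proved that on $N$-dimensional $\kappa$-Minkowski space the smallest nonzero covariant calculus has dimension $N+1$ and is unique. Arbitrary metrics are treated in [KMLS].
* Mercati [M] studied the four-dimensional calculi of the triangular models with commutative Lorentz sector.

These results concern the calculus of lowest dimension. Classifications in all finite dimensions exist for other spaces, such as the Podleś spheres [HK]. I know of none for Poincaré-covariant calculi on a noncommutative Minkowski space.

### New results

Section 4 defines *orthogonal* quantum spaces of dimension $N\geq 3$. It shows that they include all quantum Minkowski spaces, as well as $N$-dimensional $\kappa$-Minkowski space. Put
$$r_k=\binom{N+k-1}{k}+\binom{N+k-2}{k-1}\quad(k\ge1),\qquad r_0=1.$$
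For $N=4$ these numbers are $1,5,14,30,55,\dots$

**Theorem A.** *Let $M$ be any quantum Minkowski space, or more generally an orthogonal quantum space.*

1. *There is a unique $\lambda\in\mathbb C$ with $\tilde F^{ijk}{}_m=\lambda(\delta^i_mg^{jk}-R^{ij}{}_{mb}g^{bk})$. Put $c_k=\lambda k(k+N-1)$.*
2. *The isomorphism classes of covariant calculi on $M$, other than the universal calculus, correspond bijectively to the pairs $(\varphi,S)$ consisting of a monic polynomial $\varphi$ and a finite set $S\subset\{0,1,2,\dots\}$ such that*
$$\varphi(0)\prod_{k\in S}c_k=0 .$$
3. *The finite-dimensional calculi are those with $\varphi=1$. They correspond to the nonempty finite sets $S$, subject to $0\in S$ if $\tilde F\ne0$. The dimension is $\sum_{k\in S}r_k-1$.*
4. *There is exactly one calculus of dimension $N+1$. It has a basis $dx^i,\theta$ with $\Psi\theta=1\otimes\theta$ and*
$$x^i\,dx^j=R^{ij}{}_{kl}\,dx^k\,x^l+Z^{ij}{}_k\,dx^k+g^{ij}\theta,\qquad x^i\theta=\theta x^i+\lambda\,dx^i. \tag{2}$$
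5. *If $\tilde F\neq0$, the finite-dimensional calculi are the multiplicity-free finite direct sums of simple calculi of dimensions $r_1,r_2,\dots$. All of them are inner.*

So when $N=4$ and $\tilde F\neq0$, the nonzero finite dimensions are $5,14,19,30,35,44,49,55,\dots$ When $\tilde F=0$, each of these calculi has a companion of dimension one less, and there are no other nonzero finite-dimensional calculi. For these spaces Podleś's theorem is the case $S=\{1\}$. The theorem of [GKM], for $N\ge3$, is the case $S=\{0,1\}$ on $\kappa$-Minkowski space.

Theorem A rests on a description of all covariant bimodules (Theorem 3), which holds in the full generality of [P, Theorem 1.1]. We also extend other constructions of [P].

**Theorem B.** *Let $M$ be as in Theorem A.*

1. *Every covariant calculus of finite dimension $r$ extends to a covariant differential graded algebra, generated by $\mathcal C$ and $d\mathcal C$, whose $n$-forms have dimension $\binom rn$.*
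2. *Under the $*$-assumptions of [P, §1], which hold for quantum Minkowski spaces, every finite-dimensional covariant calculus is a covariant $*$-calculus.*
3. *In the calculus (2) write $da=dx^i\,\partial_ia+\theta\,\partial_\theta a$, and put $\Box=g^{ij}\partial_j\partial_i$. Then*
$$\partial_l\partial_k=R^{ij}{}_{kl}\partial_j\partial_i,\qquad \partial_\theta\partial_i=\partial_i\partial_\theta,\qquad \Box=2\partial_\theta+\lambda\partial_\theta^2, \tag{3}$$
*and $\Box$ commutes with the coaction.*
4. *Let $p_1,\dots,p_N$ be elements of a unital algebra $\mathcal F$ with $p_kp_l=p_ip_jR^{ij}{}_{kl}$. Then there is $\mathcal E\in(\mathcal C\otimes\mathcal F)[[t]]$, with constant term $1$, such that*
$$\partial_j\mathcal E=-\mathrm i t\,p_j\mathcal E,\qquad \Box\mathcal E=-t^2g^{ij}p_ip_j\,\mathcal E .$$

**Method.** Passing to invariant forms goes back to Woronowicz [W] and Takeuchi [T]. The relevance of $\mathfrak{so}(1,4)$ to $\kappa$-Minkowski space is familiar from de Sitter momentum space [K]. Here we show that $\tilde F$ is a constant curvature tensor. This turns the classification into a problem about one module over $\mathfrak{so}(N+1)$ or its contraction, in which $R,Z,T$ enter only through $\lambda$.

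## 2. Setting

We work over $\mathbb C$, sum over repeated indices, and use Sweedler notation. We keep all the standing hypotheses of [P, §1] and recall those used directly.

The Hopf algebra $\mathcal A$ is cosemisimple, and $\Lambda$ is an irreducible $N\times N$ corepresentation. There are functionals $f^i_j,\eta^i$ on $\mathcal A$ and numbers $T^{ij}$. Put
$$R^{ij}{}_{kl}=f^i_l(\Lambda^j_k),\qquad Z^{ij}{}_k=\eta^i(\Lambda^j_k),\qquad P=R-1,$$
$$\tau^{ij}=P^{ij}{}_{kl}\big(\eta^l*\eta^k-Z^{kl}{}_s\eta^s+T^{kl}\varepsilon-f^l_b*f^k_a\,T^{ab}\big),\qquad \tilde F^{ijk}{}_m=\tau^{ij}(\Lambda^k_m).$$
For $a,b\in\mathcal A$ the following hold.

* **(H1)** $f^i_j(ab)=f^i_k(a)f^k_j(b)$ and $\eta^i(ab)=f^i_k(a)\eta^k(b)+\eta^i(a)\varepsilon(b)$, with $f^i_j(1)=\delta^i_j$ and $\eta^i(1)=0$.
* **(H2)** $\Lambda^j_t\,a_{(1)}f^t_r(a_{(2)})=f^j_t(a_{(1)})\,a_{(2)}\Lambda^t_r$.
* **(H3)** $R^2=1$.
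* **(H4)** $\Lambda^i_k\Lambda^j_l\,a_{(1)}\tau^{kl}(a_{(2)})=\tau^{ij}(a_{(1)})\,a_{(2)}$.
* **(H5)** The $R$-antisymmetrization of $\tilde F^{ijk}{}_m$ in $i,j,k$ vanishes.

The Hopf algebra $\mathcal B$ is generated by its Hopf subalgebra $\mathcal A$ and by elements $y^i$. These satisfy quadratic relations and
$$y^ia=f^i_j(a_{(1)})a_{(2)}y^j+\eta^i(a_{(1)})a_{(2)}-\Lambda^i_j\,a_{(1)}\eta^j(a_{(2)}). \tag{4}$$
One has $\Delta y^i=\Lambda^i_j\otimes y^j+y^i\otimes1$ and $\Psi x^i=\Lambda^i_j\otimes x^j+y^i\otimes1$.

Let $\mathcal B^n$ and $\mathcal C^n$ be the filtrations by degree in $y$ and $x$. Let $\mathcal S=\bigoplus\mathcal S_n$ be the graded algebra with generators $e^i$ and relations $P^{ij}{}_{kl}e^ke^l=0$. Choose a basis of $\mathcal S$ consisting of monomials $e^\alpha$. We use the Poincaré–Birkhoff–Witt theorem of [PW1, Corollary 3.6 and Proposition 5.3]:

* **(PBW)** The $y^\alpha$ with $|\alpha|\le n$ form a basis of the left $\mathcal A$-module $\mathcal B^n$. The $x^\alpha$ with $|\alpha|\le n$ form a basis of $\mathcal C^n$.

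Let $V$ be the left $\mathcal A$-comodule with basis $e^i$ and coaction $e^i\mapsto\Lambda^i_j\otimes e^j$. A functional $\rho$ acts on a left comodule $W$ by $\rho w=\rho(w_{(-1)})w_{(0)}$. Then $\rho'*\rho$ acts as the composite $\rho\rho'$. So, as operators,
$$\tau^{ij}=P^{ij}{}_{kl}\big(\eta^k\eta^l-Z^{kl}{}_s\eta^s+T^{kl}-f^k_af^l_bT^{ab}\big). \tag{5}$$

By (H2) and (H4), the maps
$$\sigma_W(e^i\otimes w)=f^i_jw\otimes e^j,\qquad \tau_W(e^i\otimes e^j\otimes w)=\tau^{ij}w$$
are colinear. They are natural in $W$. By (H1), $\sigma_{W\otimes W'}=(1\otimes\sigma_{W'})(\sigma_W\otimes1)$. We identify $R$ with $\sigma_V$. Naturality of $\sigma$ then gives the braid relation for $R$.

## 3. Covariant bimodules

For a covariant bimodule $\Gamma$ put $\Gamma_0=\{w:\Psi w\in\mathcal A\otimes\Gamma\}$. By coassociativity this is an $\mathcal A$-comodule.

**Lemma 1.** *Multiplication $\Gamma_0\otimes\mathcal C\to\Gamma$ is bijective.*

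*Proof.* If $\omega=\sum_{|\alpha|\le n}w_\alpha x^\alpha$ with $w_\alpha\in\Gamma_0$, then
$$\Psi\omega\equiv\sum_{|\alpha|=n}\Psi(w_\alpha)(y^\alpha\otimes1)\pmod{\mathcal B^{n-1}\otimes\Gamma}. \tag{6}$$
If $\omega=0$, then (PBW) gives $\Psi w_\alpha=0$, hence $w_\alpha=0$, for $|\alpha|=n$. Injectivity follows by induction.

Now let $\omega$ be arbitrary. Write $\Psi\omega=\sum_{|\alpha|\le n}t_\alpha(y^\alpha\otimes1)$ with $t_\alpha\in\mathcal A\otimes\Gamma$. For $|\alpha|=n$ we have $\Delta y^\alpha\equiv y^\alpha\otimes1$ modulo $\mathcal B^{n-1}\otimes\mathcal B$. Coassociativity and (PBW) therefore give
$$(\Delta\otimes\mathrm{id})t_\alpha=(\mathrm{id}\otimes\Psi)t_\alpha\qquad(|\alpha|=n).$$
Applying $\varepsilon$ to the first factor gives $t_\alpha=\Psi w_\alpha$, where $w_\alpha=(\varepsilon\otimes\mathrm{id})t_\alpha$. Hence $w_\alpha\in\Gamma_0$. By (6), $\Psi(\omega-\sum_{|\alpha|=n}w_\alpha x^\alpha)\in\mathcal B^{n-1}\otimes\Gamma$. Induction on $n$ proves surjectivity. ∎

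For a linear map $\mu:V\otimes W\to W$ write $\mu^iw=\mu(e^i\otimes w)$. For elements $z^i$ of a unital algebra put
$$Q^{ij}(z)=P^{ij}{}_{kl}(z^kz^l-Z^{kl}{}_sz^s+T^{kl}).$$

**Lemma 2.** *Let $W$ be a comodule and let $\mu:V\otimes W\to W$ be colinear. Let $z^i$ be elements of a unital algebra $\mathcal G$, and put $X^i=f^i_a\otimes z^a+(\eta^i+\mu^i)\otimes1\in\operatorname{End}W\otimes\mathcal G$. Then*
$$Q^{ij}(X)=f^i_af^j_b\otimes Q^{ab}(z)+\big(\tau^{ij}+P^{ij}{}_{kl}\mu^k\mu^l\big)\otimes1 .$$

*Proof.* Apply $f^i_b$ and $\eta^i$ to (H2) and use (H1). This gives the operator identities
$$R^{ij}{}_{kl}f^k_af^l_b=f^i_kf^j_lR^{kl}{}_{ab}, \tag{7}$$
$$R^{ij}{}_{kl}f^k_r\eta^l+Z^{ij}{}_kf^k_r=\eta^if^j_r+f^i_kf^j_lZ^{kl}{}_r. \tag{8}$$
Colinearity of $\mu$ and (H1) give
$$f^i_r\mu^j=R^{ij}{}_{kl}\mu^kf^l_r,\qquad \eta^i\mu^j=R^{ij}{}_{kl}\mu^k\eta^l+Z^{ij}{}_k\mu^k. \tag{9}$$

Put $\nu=\eta+\mu$ and expand $Q^{ij}(X)-f^i_af^j_b\otimes Q^{ab}(z)$. By (7) the quadratic terms cancel, and the coefficient of $z^r$ is
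$$P^{ij}{}_{kl}\big(f^k_r\nu^l+\nu^kf^l_r-Z^{kl}{}_sf^s_r+f^k_af^l_bZ^{ab}{}_r\big).$$
By (8) and (9) this equals $[P(1+R)]^{ij}{}_{kl}(f^k_r\eta^l+\mu^kf^l_r)$. It vanishes because $P(1+R)=0$.

The constant term is $P^{ij}{}_{kl}(\nu^k\nu^l-Z^{kl}{}_s\nu^s+T^{kl}-f^k_af^l_bT^{ab})$. By (5) and (9) it equals
$$\tau^{ij}+P^{ij}{}_{kl}\mu^k\mu^l+[P(1+R)]^{ij}{}_{kl}\mu^k\eta^l,$$
and the last summand is zero. ∎

On $W\otimes W'$, (H1) says that $f^i_j=f^i_a\otimes f^a_j$ and $\eta^i=f^i_a\otimes\eta^a+\eta^i\otimes1$. Apply Lemma 2 with $\mu=0$ and $z=\eta|_{W'}$, and use (5) and (7). The result is
$$\tau^{ij}|_{W\otimes W'}=\tau^{ij}\otimes1+f^i_af^j_b\otimes\tau^{ab}. \tag{10}$$

**Definition.** A *$\tau$-module* is an $\mathcal A$-comodule $W$ with a colinear map $\mu:V\otimes W\to W$ such that
$$\mu^i\mu^j-R^{ij}{}_{kl}\mu^k\mu^l=\tau^{ij}. \tag{11}$$
Morphisms are colinear maps commuting with the $\mu^i$.

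**Theorem 3.** *For every quantum homogeneous space of [P, §1], the functor $\Gamma\mapsto\Gamma_0$ is an equivalence from covariant bimodules to $\tau$-modules. The structures are related by*
$$x^iw=(f^i_jw)x^j+\eta^iw+\mu^iw,\qquad w\in\Gamma_0. \tag{12}$$
*The equivalence takes $\otimes_{\mathcal C}$ to the tensor product of comodules, equipped with*
$$\mu^i|_{W\otimes W'}=\mu^i\otimes1+f^i_a\otimes\mu^a. \tag{13}$$

*Proof.* Given $\Gamma$, define $\mu^iw\in\Gamma$ by (12). Relation (4) gives
$$\Psi(x^i)\Psi(w)=\Lambda^i_kw_{(-1)}\otimes(x^kw_{(0)}-\eta^kw_{(0)})+\Psi(f^i_jw)(y^j\otimes1)+\Psi(\eta^iw).$$
Covariance of the right action and (H2) give
$$\Psi\big((f^i_jw)x^j\big)=\Lambda^i_kw_{(-1)}\otimes(f^k_jw_{(0)})x^j+\Psi(f^i_jw)(y^j\otimes1).$$
Subtracting, we obtain
$$\Psi(x^i)\Psi(w)-\Psi(x^iw)=\Lambda^i_kw_{(-1)}\otimes\mu^kw_{(0)}-\Psi(\mu^iw). \tag{14}$$
The left side is zero. So $\mu^iw\in\Gamma_0$ and $\mu$ is colinear. Under Lemma 1, left multiplication by $x^i$ is the operator $X^i$ of Lemma 2 with $z=x$. Since $Q(x)=0$, the relation $Q(X)=0$ is equivalent to (11).

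Conversely, let $W$ be a $\tau$-module. Give $W\otimes\mathcal C$ the tensor coaction and the free right action, which is covariant. By Lemma 2 the $X^i$ define a left $\mathcal C$-action commuting with the right action. The derivation of (14) did not use covariance of the left action. Its right side now vanishes, so the left action is covariant. By Lemma 1, $(W\otimes\mathcal C)_0=W$.

The two constructions are mutually inverse. Morphisms correspond by restriction and by tensoring with $\mathrm{id}_{\mathcal C}$. Finally, $\Gamma\otimes_{\mathcal C}\Gamma'=\Gamma_0\otimes\Gamma_0'\otimes\mathcal C$, and applying (12) twice gives (13). ∎

Apply this to $\mathcal C\otimes\mathcal C$ with the tensor coaction. Put $\mathcal U=(\mathcal C\otimes\mathcal C)_0$ and $\zeta=1\otimes1$. Morphisms $\mathcal C\otimes\mathcal C\to\Gamma$ correspond to coinvariant elements of $\Gamma$. So $\mathcal U$ is the free $\tau$-module on the coinvariant vector $\zeta$. It is spanned by the vectors $\mu^{i_1}\cdots\mu^{i_n}\zeta$, because these span a submodule whose bimodule contains $1\otimes1$.

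Multiplication in $\mathcal C$ induces the morphism $\mathcal U\to\mathbb C$, $\zeta\mapsto1$, onto the trivial module. Call its kernel $\mathcal U_+$.

The universal calculus is $\Omega_u=\ker(\mathcal C\otimes\mathcal C\to\mathcal C)$, with $da=a\zeta-\zeta a$. Every covariant calculus is the quotient of $\Omega_u$ by a unique covariant sub-bimodule, namely the kernel of $\sum a\otimes b\mapsto\sum(da)b$. This proves the following.

**Corollary 4.** *Isomorphism classes of covariant calculi correspond bijectively to $\tau$-submodules $\mathcal N\subset\mathcal U_+$. The calculus attached to $\mathcal N$ is $(\mathcal U_+/\mathcal N)\otimes\mathcal C$, and $dx^i$ is the class of $\mu^i\zeta$.*

Podleś's theorem is a special case. If the $dx^i$ form a basis, then $\Gamma_0\cong V$. His hypotheses give $\operatorname{Hom}(V\otimes V,V)=0$, so $\mu=0$, and (11) says $\tilde F=0$. Conversely, if $\tilde F=0$, then $\mathbb C\zeta\oplus V$ with $\mu^i\zeta=e^i$ and $\mu^iV=0$ is a $\tau$-module.

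## 4. Reduction to a Lie algebra

Let $\mathcal T$ be the category of comodules that are direct sums of simple summands of tensor powers of $V$. It contains $\mathcal U$ and all its subquotients. Let $E=\mathbb C^N$ carry a nondegenerate symmetric form $\langle\,,\rangle$.

**Definition.** The space $M$ is *orthogonal* if $N\ge3$, there is a nondegenerate colinear pairing $g(e^i\otimes e^j)=g^{ij}$, and there is a linear monoidal equivalence $\Phi$ from $\mathcal T$ to the rational representations of $K=SO(E)$ or $O(E)$ such that:

* $\Phi$ preserves vector space dimensions;
* $\Phi$ takes $V$, $R$, $g$ to $E$, the flip, $\langle\,,\rangle$.

If $\mathcal A=\mathbb C[O(N)]$ and $f^i_j=\delta^i_j\varepsilon$, this holds tautologically for any admissible $\eta$ and $T$. That includes $\kappa$-Minkowski space.

**Proposition 5.** *Every quantum Minkowski space is orthogonal, with $K=SO(4)$.*

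*Proof.* We use three known facts. They involve only $\mathcal A,\Lambda,f$, and so do not depend on $\eta$, $T$ or $\tilde F$.

* (a) The simple $\mathcal A$-comodules have the dimensions and fusion rules of those of $SL_2\times SL_2$, and $V$ has type $(\frac12,\frac12)$ [PW2, Proposition 2.1].
* (b) There is a nondegenerate colinear pairing $g$ with $g\circ R=g$ [P, §3].
* (c) The $R$-antisymmetrizer on $V^{\otimes k}$ has rank $\binom4k$ [P, Proposition 2.2].

The operator $R$ defines an action of the symmetric group on each $V^{\otimes n}$. Let $s_{m,n}:V^{\otimes m}\otimes V^{\otimes n}\to V^{\otimes n}\otimes V^{\otimes m}$ be the block transposition. It is a composite of $m$ copies of $\sigma_{V^{\otimes n}}$, so it is natural in the second argument. Since $s_{m,n}=s_{n,m}^{-1}$, it is also natural in the first. Hence $s$ extends to a symmetry on $\mathcal T$. By (b), $V$ is self-dual. The finite-dimensional part of $\mathcal T$ is therefore a semisimple rigid symmetric tensor category generated by $V$, with $\operatorname{End}(\mathbb C)=\mathbb C$.

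By (c), $\bigwedge^5V=0$. The property of being killed by some exterior power passes to finite sums and summands. It passes to tensor products by the Cauchy formula. So every finite-dimensional object has this property.

Deligne's theorem [D, Théorème 7.1 and Corollaire 6.20] says that such a category is equivalent, as a symmetric tensor category, to the representation category of a linear algebraic group $K$. Call the equivalence $\Phi$ and extend it to infinite direct sums. The group $K$ is reductive by semisimplicity, and it acts faithfully on $E=\Phi V$.

By (c), $\dim E=4$. By (b), $K\subset O(E)$. The comodule $\bigwedge^4V$ is one-dimensional, hence trivial by (a), so $K\subset SO(E)$.

By (a), the spaces of $K$-invariants and $SO(E)$-invariants in each $E^{\otimes n}$ have equal dimensions. The two groups thus have the same invariants in every rational $SO(E)$-module. In particular $\mathbb C[SO(E)]^K=\mathbb C$. Since $K$ is reductive, $SO(E)/K$ is affine, and so it is a point.

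Finally, the representation ring of $SO(4)$ is generated by $E$ and the two three-dimensional summands of $\bigwedge^2E$. The comodule $\bigwedge^2V$ has dimension 6, and the simple summands of $V\otimes V$ have dimensions $1,3,3,9$. So its two summands have dimension 3. Thus $\Phi$ preserves dimensions on ring generators, and hence everywhere. ∎

From now on $M$ is orthogonal. For $u,v\in E$ define $L(u,v)\in\mathfrak k=\mathfrak{so}(E)$ by
$$L(u,v)w=\langle v,w\rangle u-\langle u,w\rangle v.$$
For $W\in\mathcal T$ and $Y=\Phi W$, write $\Phi(\tau_W)(u\otimes v\otimes y)=\bar\tau_Y(u,v)y$.

**Lemma 6.** *There is a unique $\lambda$ such that $\bar\tau_Y(u,v)$ is the action of $\lambda L(u,v)$ on $Y$, for every $Y$.*

*Proof.* The four-tensor $\langle\bar\tau_E(u,v)w,z\rangle$ is $SO(N)$-invariant. By the first fundamental theorem of invariant theory, it is a combination of the three products of pairings and, if $N=4$, the determinant. Since $RP=-P$, it is skew in $u,v$. This leaves only $\langle L(u,v)w,z\rangle$ and the determinant. The former satisfies (H5) and the latter does not. So $\bar\tau_E=\lambda L$.

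The map $\Phi(\sigma_W)$ is the flip for $W=V^{\otimes n}$, and by naturality for all $W\in\mathcal T$. So (10) becomes the ordinary Leibniz rule for $\bar\tau(u,v)$. Also $\tau^{ij}(1)=0$. The claim follows for all $E^{\otimes n}$, and then by naturality for every $Y$. ∎

In components, the case $Y=E$ is **Theorem A(1)**.

Let $\mathfrak g_\lambda=\mathfrak k\oplus E$ be the Lie algebra with subalgebra $\mathfrak k$ and brackets
$$[\xi,u]=\xi u,\qquad[u,v]=\lambda L(u,v)\qquad(\xi\in\mathfrak k,\ u,v\in E).$$
It is isomorphic to $\mathfrak{so}(N+1)$ for $\lambda\ne0$, and is $\mathfrak{so}(N)\ltimes\mathbb C^N$ for $\lambda=0$. Under $\Phi$, equation (11) becomes the second bracket relation, and (13) becomes the usual tensor product action. We obtain:

**Corollary 7.** *Covariant bimodules with $\Gamma_0\in\mathcal T$ are monoidally equivalent to $(\mathfrak g_\lambda,K)$-modules. The equivalence preserves dimensions.*

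## 5. The classification

By its universal property, $\mathcal U$ corresponds to
$$U=U(\mathfrak g_\lambda)\otimes_{U(\mathfrak k)}\mathbb C\zeta .$$
The classical PBW theorem gives $\operatorname{gr}U=\operatorname{Sym}E$. Symmetrization is a $K$-isomorphism $\operatorname{sym}:\operatorname{Sym}E\to U$.

Let $\epsilon_a$ be an orthonormal basis of $E$, and put $q=\sum_a\epsilon_a^2$. Let $H_j\subset\operatorname{Sym}^jE$ be the space of harmonic elements. We use three classical facts, valid for $N\ge3$:

* $H_j$ is spanned by the powers $u^j$ with $\langle u,u\rangle=0$;
* the $H_j$ are simple $K$-modules of strictly increasing dimensions;
* $\operatorname{Sym}E=\bigoplus_j\mathbb C[q]\otimes H_j$.

The last fact gives $\sum_{j\le k}\dim H_j=r_k$.

The vector $q\zeta\in U$ is $K$-invariant. So there is a module endomorphism $c$ of $U$ with $c\zeta=q\zeta$. It induces multiplication by $q$ on $\operatorname{gr}U$. Identifying $H_j$ with $\operatorname{sym}H_j$, we get
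$$U=\bigoplus_{j\ge0}\mathbb C[c]\otimes H_j. \tag{15}$$

For $v\in E$, let $B_v$ be the derivation of $\operatorname{Sym}E$ with $B_vu=\langle v,u\rangle$. For $h\in H_j$ we have $B_vh\in H_{j-1}$, and
$$A_vh:=vh-\frac{q\,B_vh}{N+2j-2}\in H_{j+1}.$$
Euler's identity gives, on $H_j$,
$$\sum_aA_{\epsilon_a}B_{\epsilon_a}=j,\qquad\sum_aB_{\epsilon_a}A_{\epsilon_a}=N+j-\frac{2j}{N+2j-2}=\frac{(N+2j)(N+j-2)}{N+2j-2}. \tag{16}$$

**Lemma 8.** *In $U$, for $v\in E$ and $h\in H_j$,*
$$v\cdot h=A_vh+\frac{c-c_{j-1}}{N+2j-2}\,B_vh. \tag{17}$$
*For $j=0$ the second term is absent.*

*Proof.* The case $j=0$ is clear. Let $j\ge1$. It suffices to take $h=u^j$ with $u$ isotropic. Since $L(v,u)u=-\langle u,v\rangle u$ and $\mathfrak k\zeta=0$,
$$L(v,u)\,u^n\zeta=-n\langle u,v\rangle\,u^n\zeta. \tag{18}$$
So moving $v$ one place in a word $u^rvu^{j-r}\zeta$ changes it by a multiple of $\langle u,v\rangle u^{j-1}\zeta$, with a coefficient independent of $u$ and $v$. Hence $v\cdot h-\operatorname{sym}(vh)$ is a constant multiple of $B_vh$.

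For $h'\in H_{j-1}$, the difference $\operatorname{sym}(qh')-ch'$ has filtration degree at most $j$. By (15) and Schur's lemma it is a constant multiple of $h'$. Therefore (17) holds with some constants $\gamma_{j-1}$ in place of $c_{j-1}$.

To find them, we compute the action of $q\in U(\mathfrak g_\lambda)$ on $H_j$ in two ways. First,
$$[q,u]=\lambda\Big(2\sum_a\epsilon_aL(\epsilon_a,u)+(1-N)u\Big).$$
By (18), $[q,u]u^n\zeta=-\lambda(2n+N-1)u^{n+1}\zeta$. Commuting $q$ through $u^j$ gives
$$q\cdot h=\big(c-\lambda j(j+N-2)\big)h.$$
Second, apply (17), with the constants $\gamma$, twice. By (16), the component of $q\cdot h$ in $\mathbb C[c]\otimes H_j$ is
$$\frac{(N+j-2)(c-\gamma_j)+j(c-\gamma_{j-1})}{N+2j-2}\,h.$$
Comparing the two, for all $j\ge0$,
$$(N+j-2)\gamma_j+j\gamma_{j-1}=\lambda j(j+N-2)(N+2j-2).$$
This recursion determines every $\gamma_j$, and $\gamma_j=\lambda j(j+N-1)=c_j$ satisfies it. ∎

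**Proof of Theorem A(2).** By (15), the $K$-submodules of $U$ are the sums $\bigoplus_jI_j\otimes H_j$ with subspaces $I_j\subset\mathbb C[c]$. By (16), the maps $A:E\otimes H_j\to H_{j+1}$ and $B:E\otimes H_{j+1}\to H_j$ are nonzero. So, by (17), such a sum is a $\mathfrak g_\lambda$-submodule exactly when
$$I_j\subset I_{j+1}\quad\text{and}\quad(c-c_j)I_{j+1}\subset I_j\qquad(j\ge0). \tag{19}$$
These conditions imply $(c-c_j)I_j\subset I_j$, so each $I_j$ is an ideal. They also imply that the $I_j$ are either all zero or all nonzero. The first case gives the universal calculus.

In the second case write $I_j=(\varphi_j)$ with $\varphi_j$ monic. Then (19) says that for each $j$ either $\varphi_j=\varphi_{j+1}$ or $\varphi_j=(c-c_j)\varphi_{j+1}$. Let $S$ be the set of $j$ for which the second alternative holds. It has at most $\deg\varphi_0$ elements. So the sequence $\varphi_j$ is eventually equal to a monic polynomial $\varphi$, and
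$$\varphi_j=\varphi\prod_{k\in S,\ k\ge j}(c-c_k). \tag{20}$$
Conversely, every pair $(\varphi,S)$ defines a submodule $\mathcal N_{\varphi,S}$ by (20), and the submodule determines the pair.

The morphism $U\to\mathbb C$ kills the summands with $j\ge1$ and is evaluation at $c=0$ on the summand $j=0$. So $\mathcal N_{\varphi,S}$ lies in its kernel exactly when $\varphi_0(0)=0$. Corollary 4 finishes the proof. ∎

**Proof of A(3).** The multiplicity of $H_j$ in $U/\mathcal N_{\varphi,S}$ is
$$\deg\varphi+\#\{k\in S:k\ge j\}. \tag{21}$$
So the quotient is finite-dimensional exactly when $\varphi=1$, and then it has dimension $\sum_{k\in S}r_k$. The calculus has dimension one less. The universal calculus is infinite-dimensional. Finally, $c_k=0$ exactly when $\lambda=0$ or $k=0$. ∎

**Proof of A(4).** We have $r_1=N+1$, and $r_k>N+2$ for $k\ge2$. So only $S=\{0,1\}$ gives dimension $N+1$.

On $\tilde Y=\mathbb C\zeta\oplus E\oplus\mathbb C\theta$, with $\zeta$ and $\theta$ fixed by $K$, put
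$$u\cdot\zeta=u,\qquad u\cdot v=\langle u,v\rangle\theta,\qquad u\cdot\theta=\lambda u. \tag{22}$$
The commutator of the actions of $u$ and $v$ is $\lambda L(u,v)$ on $E$ and zero on $\zeta$ and $\theta$. So $\tilde Y$ is a $(\mathfrak g_\lambda,K)$-module generated by $\zeta$. It maps onto the trivial module with kernel $E\oplus\mathbb C\theta$. This kernel gives a calculus of dimension $N+1$, and for it (12) is (2). ∎

**Proof of A(5).** If $\lambda\neq0$, the $c_k$ are distinct. The Chinese remainder theorem, applied in each summand of (15), gives
$$U/\mathcal N_{1,S}=\bigoplus_{k\in S}U/\mathcal N_{1,\{k\}}.$$
By (20), each $\mathcal N_{1,\{k\}}$ is a maximal submodule, so the summands are simple. The summand $k=0$ is the trivial module, and the others make up $\Gamma_0$.

Write $\zeta=\zeta_0+\vartheta$, with $\zeta_0$ in the trivial summand and $\vartheta\in\Gamma_0$. By (12), $\zeta_0$ commutes with $\mathcal C$. Hence $da=a\vartheta-\vartheta a$. ∎

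**Example.** For $\kappa$-Minkowski space, $T=0$ and $Z^{ij}{}_k=v^j\delta^i_k-g^{ij}v_k$, with $v^j=-\mathrm i\delta^j_0/\kappa$. Formula (5) gives $\lambda=v_kv^k=-1/\kappa^2$. Then (2) is formula (40) of [GKM], whose extra one-form is $-N\theta$.

## 6. Proof of Theorem B

**(1)** Put $W=\mathcal U_+/\mathcal N$ and $\tilde W=\mathcal U/\mathcal N$. The ordinary exterior algebras $\bigwedge\Phi W\subset\bigwedge\Phi\tilde W$ are graded algebras in the category of $(\mathfrak g_\lambda,K)$-modules. Corollary 7 transports them to covariant graded algebras $\Omega\subset\tilde\Omega$ with degree zero part $\mathcal C$. The algebra $\Omega$ is generated over $\mathcal C$ by $\Omega^1=\Gamma$, and $\Omega^n$ has dimension $\binom rn$.

The coinvariant element $\zeta\in\tilde\Omega^1$ has square zero. Hence
$$d\omega=(-1)^{\deg\omega}\omega\zeta-\zeta\omega$$
is a colinear graded derivation with $d^2=0$. It extends the given $d$ on $\mathcal C$. It preserves $\Omega$, since $\Omega$ is generated by $\mathcal C$ and $d\mathcal C$. (We do not claim that this extension is the universal one.)

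**(2)** The $*$-assumptions make $\mathcal A\subset\mathcal B$ Hopf $*$-algebras and $\Psi$ a $*$-homomorphism. Put $J(a\otimes b)=b^*\otimes a^*$. This antilinear involution satisfies
$$J(a\omega b)=b^*J(\omega)a^*,\qquad\Psi J=(*\otimes J)\Psi,\qquad J(da)=-d(a^*).$$
So it preserves $\Omega_u$ and $\mathcal U$, and permutes the covariant sub-bimodules.

The induced bijection $\mathcal U/\mathcal N\to\mathcal U/J\mathcal N$ sends simple subcomodules to simple subcomodules of the same dimension. The $H_j$ have distinct dimensions, so the two quotients have the same multiplicities. In the finite-dimensional case these determine $S$, by (21). Hence $J\mathcal N=\mathcal N$, and $-J$ descends to the required involution on $\Gamma$.

**(3)** Let $\tilde\Gamma$ be the bimodule corresponding to (22), with basis $(w^A)=(\zeta,dx^i,\theta)$. Put $\partial_\zeta=\mathrm{id}$. Then $a\zeta=w^A\partial_Aa$. So in $\tilde\Gamma\otimes_{\mathcal C}\tilde\Gamma$,
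$$a(\zeta\otimes\zeta)=(w^A\otimes w^B)\,\partial_B\partial_Aa. \tag{23}$$

The flip of $\tilde Y\otimes\tilde Y$ gives a bimodule map fixing $\zeta\otimes\zeta$, and hence fixing (23). It acts by $R$ on the $dx^i\otimes dx^j$. It acts by the ordinary flip when one factor is $\zeta$ or $\theta$. Comparing coefficients gives the first two identities of (3).

Define a symmetric form $\beta$ on $\tilde Y$ by
$$\beta|_E=\langle\,,\rangle,\qquad\beta(\zeta,\zeta)=0,\qquad\beta(\zeta,\theta)=-1,\qquad\beta(\theta,\theta)=-\lambda,\qquad E\perp\zeta,\theta.$$
By (22) it is invariant, so it gives a bimodule map $\tilde\Gamma\otimes_{\mathcal C}\tilde\Gamma\to\mathcal C$. Applying this map to (23) gives $0=\Box-2\partial_\theta-\lambda\partial_\theta^2$.

The decomposition $\Gamma=(V\otimes\mathcal C)\oplus\theta\mathcal C$ is a decomposition of comodules. So $\partial_\theta$ is colinear, and therefore so is $\Box$.

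**(4)** The Leibniz rule and (2) give
$$\partial_i(x^ka)=\delta^k_i(a+\lambda\partial_\theta a)+(R^{kl}{}_{im}x^m+Z^{kl}{}_i)\partial_la,\qquad\partial_\theta(x^ka)=g^{kl}\partial_la+x^k\partial_\theta a.$$
By induction, $\partial_i\mathcal C^n\subset\mathcal C^{n-1}$ and $\partial_\theta\mathcal C^n\subset\mathcal C^{n-2}$. By (1), $R^{kl}{}_{im}x^ix^m\equiv x^kx^l$ modulo $\mathcal C^1$. A second induction then gives
$$x^i\partial_ia\equiv na\pmod{\mathcal C^{n-1}}\qquad(a\in\mathcal C^n).$$
So if $a$ has degree exactly $n\ge1$, some $\partial_ia$ has degree exactly $n-1$. Hence some $n$-fold derivative of $a$ is a nonzero constant.

Let $\mathcal D$ be the graded algebra with generators $D_i$ and relations $D_lD_k=R^{ij}{}_{kl}D_jD_i$. By (3) it acts on $\mathcal C$ through $D_i\mapsto\partial_i$. The spaces $\mathcal S_n$ and $\mathcal D_n$ are the coinvariants of mutually dual representations of the symmetric group, after reversing words in $\mathcal D_n$. So they have the same dimension.

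Fix a linear functional $\chi$ on $\mathcal C$ with $\chi(1)=1$. The map
$$\mathcal C^n\to(\mathcal D_{\le n})^*,\qquad a\mapsto\big(D\mapsto\chi(Da)\big)$$
is injective by the degree argument above. By (PBW) it is bijective. These maps identify $\mathcal C$ with $\bigoplus_n\mathcal D_n^*$.

Let $\pi:\mathcal D\to\mathcal F$ be the unital antihomomorphism with $\pi(D_j)=-\mathrm ip_j$. Let $\mathcal E_n\in\mathcal C\otimes\mathcal F$ correspond to $\pi|_{\mathcal D_n}$. Then $\mathcal E_0=1$. Since $\pi(DD_j)=-\mathrm ip_j\pi(D)$, we have $\partial_j\mathcal E_n=-\mathrm ip_j\mathcal E_{n-1}$. Thus $\mathcal E=\sum_nt^n\mathcal E_n$ has the required properties. ∎

**The Dirac equation.** Take gamma matrices as in [P], satisfying $\gamma^a\gamma^b+R^{ba}{}_{dc}\gamma^c\gamma^d=2g^{ba}$. The first identity of (3) gives $(\gamma^a\partial_a)^2=\Box$. Theorem B(4) gives $\mathrm i\gamma^a\partial_a\mathcal E=t\,p_a\gamma^a\mathcal E$.

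These plane-wave identities are the ones from which [P, §4] extracts formal Klein–Gordon and Dirac solutions when $\tilde F=0$ and $Z=0$. They now hold on every quantum Minkowski space. As in [P], they are identities of formal power series, and no convergence is claimed.
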